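# A normal form for Lie bialgebras over ℂ((t)): a short proof of the Karolinsky–Pianzola–Stolin classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karolinsky, Pianzola and Stolin classified the non-triangular Lie bialgebra structures on $\mathfrak g\otimes\mathbb C((t))$, for $\mathfrak g$ simple, by computing the twisted Belavin–Drinfeld cohomology of every Belavin–Drinfeld matrix. Their proof relies on Steinberg's theorem (Serre's Conjecture I) and on a reduction to the Drinfeld–Jimbo case. We give a short proof that uses neither. We modify the Belavin–Drinfeld list by one cocharacter, so that it becomes a Galois-stable set meeting every orbit exactly once. The existence criterion follows at once, with an explicit representative. Uniqueness needs only Hilbert's Theorem 90 and square roots of power series.

## 1. The theorem

### Notation

Let $K=\mathbb C((t))$, let $F$ be an algebraic closure of $K$, and let $\mathcal G=\mathrm{Gal}(F/K)$. Put $j=\sqrt t$ and $L=K(j)$, with conjugation $x\mapsto\bar x$. Every element of $K^\times$ has the form $t^nx^2$ with $x\in K$. This has two consequences:

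- if $b^2\in K$, then $b\in K$ or $b\in jK$;
- every element of $K^\times$ is a norm from $L$, since $t$ is the norm of $\sqrt{-1}\,j$.

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a complex simple Lie algebra with simple roots $\Gamma$. Let $(\,,)$ be its Killing form, $\Omega$ the Casimir tensor, and $\Omega_0$ the Cartan part of $\Omega$. Choose root vectors with $(e_\alpha,e_{-\alpha})=1$. Scalars are extended to $F$ unless a subscript says otherwise.

Let $G$ be the adjoint group and $H$ the maximal torus with Lie algebra $\mathfrak h$. The formula $ze_{\pm\alpha}=z_\alpha^{\pm1}e_{\pm\alpha}$, for $\alpha\in\Gamma$, identifies $H(F)$ with $(F^\times)^\Gamma$. We write $gp$ for the action of $g\in G(F)$ on a tensor $p$.

Let $w_0$ be the longest element of the Weyl group, and let $d=-w_0$, an involution of $\Gamma$. Lifting $w_0$ and correcting the lift by an element of $H(\mathbb C)$, we get $S\in G(\mathbb C)$ with $Se_\alpha=e_{-d\alpha}$ for $\alpha\in\Gamma$. Since $S$ preserves the form, $Se_{-\alpha}=e_{d\alpha}$, so $S^2=1$. This is the element $S$ of [KPS].

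### Belavin–Drinfeld matrices

A *BD datum* $(\Gamma_1,\Gamma_2,\tau,r_0)$ consists of an isometric bijection $\tau:\Gamma_1\to\Gamma_2$ between subsets of $\Gamma$, without cycles, and a tensor $r_0\in\mathfrak h\otimes\mathfrak h$ such that
$$r_0+r_0^{21}=\Omega_0,\qquad(\tau\alpha\otimes1+1\otimes\alpha)(r_0)=0\quad(\alpha\in\Gamma_1).$$

Define Lie algebra endomorphisms $\theta_\pm$ of $\mathfrak n_\pm$ by
$$\theta_+e_{\tau\alpha}=e_\alpha,\qquad\theta_-e_{-\alpha}=e_{-\tau\alpha}\qquad(\alpha\in\Gamma_1),$$
and by zero on the other generators. They are nilpotent because $\tau$ has no cycles. They are adjoint to each other because $\tau$ induces a form-preserving isomorphism between the semisimple subalgebras attached to $\Gamma_1$ and $\Gamma_2$.

The *BD matrix* of the datum is
$$r=r_0+\sum_{\alpha>0}e_\alpha\otimes e_{-\alpha}+\sum_{\alpha>0}\sum_{k\ge1}e_\alpha\wedge\theta_-^ke_{-\alpha},\tag{1}$$
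where $x\wedge y=x\otimes y-y\otimes x$. (A nonzero $\theta_-^ke_{-\alpha}$ is usually written $e_{-\tau^k\alpha}$.) Let $C_r$ be the stabilizer of $r$ in $G(F)$.

For $p\in\mathfrak g\otimes\mathfrak g$, put
$$\partial p(x)=[p,x\otimes1+1\otimes x],\qquad \mathrm{CYB}(p)=[p_{12},p_{13}]+[p_{12},p_{23}]+[p_{13},p_{23}].$$
As in [KPS], the starting point is the classification over the algebraically closed field $F$.

**Belavin–Drinfeld theorem** ([BD]; see also [ES]). *Every BD matrix satisfies $\mathrm{CYB}(r)=0$ and $r+r^{21}=\Omega$. The non-triangular Lie bialgebra structures on $\mathfrak g_F$ are the cobrackets $\partial(bXr)$, with $b\in F^\times$, $X\in G(F)$ and $r$ a BD matrix.*

We say that a Lie bialgebra structure on $\mathfrak g_K$ has *type $(b,r)$* if its extension to $F$ is $\partial(bXr)$ for some $X\in G(F)$.

### Statement

For $b\in F^\times$, define a set $\mathfrak R_b$ of BD matrices as follows.

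- If $b\in K$ (the *non-twisted* case), require $r_0\in\mathfrak h_K\otimes\mathfrak h_K$.
- If $b\in jK$ (the *twisted* case), require
$$\Gamma_2=d\Gamma_1,\qquad\tau=d\tau^{-1}d,\qquad r_0\in\mathfrak h_L\otimes\mathfrak h_L,\qquad\overline{r_0}=Sr_0^{21}.\tag{2}$$
- For all other $b$, put $\mathfrak R_b=\emptyset$.

Let $r\in\mathfrak R_b$. For $\sigma\in\mathcal G$, put $S_\sigma=1$ if $\sigma b=b$, and $S_\sigma=S$ if $\sigma b=-b$. Define an action of $\mathcal G$ on $G(F)$ by
$$\sigma*z=S_\sigma\,\sigma(z)\,S_\sigma .$$
A *BD cocycle* is an element $X\in G(F)$ such that
$$u_\sigma(X):=X^{-1}\sigma(X)S_\sigma\in C_r\quad\text{for all }\sigma\in\mathcal G.\tag{3}$$
The *BD cohomology* is the set of double cosets $G(K)XC_r$ of BD cocycles. For $b=1$ it is the non-twisted cohomology of [KPS], and for $b=j$ it is the twisted one.

**Theorem** [KPS, §§4–6]. *Let $b\in F^\times$ and let $r$ be a BD matrix.*

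**(a)** *There is a Lie bialgebra structure of type $(b,r)$ on $\mathfrak g_K$ if and only if $r\in\mathfrak R_b$.*

**(b)** *If $r\in\mathfrak R_b$, these structures form a single $G(K)$-orbit. For fixed $b$, different $r$ give different orbits.*

**(c)** *If $r\in\mathfrak R_b$, the action $*$ preserves $C_r$. The map $X\mapsto u(X)$ induces a bijection from the BD cohomology to the Galois cohomology $H^1(\mathcal G,C_r)$ for this action, and both sets have one element.*

Section 4 deduces the classification up to all automorphisms and the classification over $\mathbb C[[t]]$.

## 2. Previous work and what is new

Kadets, Karolinsky, Pop and Stolin introduced BD cohomology, determined $C_r$, and treated the classical groups by matrix computations [KKPS1, KKPS2]. Pianzola and Stolin [PS] related the non-twisted theory to Galois cohomology and settled the twisted case for the Drinfeld–Jimbo matrix. They used Steinberg's theorem that $H^1$ of every connected linear algebraic group over $K$ is trivial.

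The general case is due to Karolinsky, Pianzola and Stolin [KPS]. After deriving the necessary conditions (2), they proceed in four steps.

1. They take from [PS] an element $J\in G(L)$ with $\bar J=JS$, obtained from Steinberg's theorem for $G$.
2. They use the Drinfeld–Jimbo case to write every twisted cocycle as $QJD$, with $Q\in G(K)$ and $D\in H(F)$.
3. They construct the map in (c) from this factorization, and prove separately that it is injective and surjective.
4. They bound the twisted cohomology by the non-twisted one through an exact sequence, and show that the latter is trivial.

Each of steps 2–4 depends on Steinberg's theorem for a twisted torus.

Later, Alsaody and Pianzola [AP] developed faithfully flat descent for Lie bialgebras, allowing non-split Lie algebras. They reinterpreted twisted BD cohomology in that framework and solved the Drinfeld–Jimbo case over every field of characteristic zero. I know of no earlier proof of the theorem, for all types, that avoids Steinberg's theorem.

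**What is new** is the proof, and the normal form on which it rests:
$$\partial\big(b\,\lambda(b)\,r\big),\qquad\text{where $\lambda$ is a cocharacter with }\lambda(-1)=S.$$
Each $G(F)$-orbit of non-triangular structures contains exactly one cobracket of this form (Proposition 3), and the formula commutes with $\mathcal G$. This gives both directions of (a), in the twisted and non-twisted cases together. Step 1 becomes the formula $J=\lambda(j)$. Steps 2–4 are replaced by solving the scalar equations $a_s=z_s\overline{z_{ds}}$.

Besides the Belavin–Drinfeld theorem and basic Lie theory, the proof uses three textbook facts:

- an element of $G$ that preserves $\mathfrak n_+$ and $\mathfrak n_-$ lies in $H$;
- a semisimple element of $G(\mathbb C)$ lies in a maximal torus [Bo, 11.10];
- Hilbert's Theorem 90: $H^1(\mathrm{Gal}(F/E),F^\times)=1$, for $E=K$ and $E=L$.

No result of [KPS], [PS], [AP], [KKPS1] or [KKPS2] is assumed.

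**Borrowed ideas.** Lemma 1 is a shortened form of the eigenspace argument of [KKPS1, Theorems 1–3]. The matrix $r^*$ of Lemma 2 and the coordinates on $C_r$ appear in [KPS]. Computations in torus coordinates with Hilbert 90 or norms occur, for the Drinfeld–Jimbo matrix, in [AP] and [AS]. The cocharacter is the classical device for untwisting the loop algebra of an inner automorphism [Ka, §8.5].

## 3. Proof

### 3.1. Two lemmas on BD matrices

Associate to a tensor $\sum x_i\otimes y_i$ the operator $v\mapsto\sum(y_i,v)x_i$. This correspondence is bijective and $G$-equivariant, and it sends $\Omega$ to the identity. By (1), the operator $R$ of a BD matrix $r$ preserves $\mathfrak n_+$, $\mathfrak h$ and $\mathfrak n_-$. On $\mathfrak h$ it is the operator of $r_0$. On $\mathfrak n_+$ it is $\sum_{k\ge0}\theta_+^k$, and on $\mathfrak n_-$ it is $-\sum_{k\ge1}\theta_-^k$. Thus
$$R|_{\mathfrak n_+}=(1-\theta_+)^{-1},\qquad(1-R)|_{\mathfrak n_-}=(1-\theta_-)^{-1}.\tag{4}$$
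In particular, $r$ determines its datum.

**Lemma 1.** *Two BD matrices that are $G(F)$-conjugate are equal. Moreover,*
$$C_r=\{z\in H(F):z_{\tau\alpha}=z_\alpha\text{ for all }\alpha\in\Gamma_1\}.$$

*Proof.* By (4), $R$ is unipotent on $\mathfrak n_+$ and nilpotent on $\mathfrak n_-$. Its generalized $1$-eigenspace therefore lies between $\mathfrak n_+$ and $\mathfrak h\oplus\mathfrak n_+$. Hence $\mathfrak n_+$ is the set of ad-nilpotent elements of that space. Likewise, $\mathfrak n_-$ is the set of ad-nilpotent elements of the generalized $0$-eigenspace.

Suppose that $gr=r'$, so that $gRg^{-1}=R'$. Then $g$ preserves $\mathfrak n_+$ and $\mathfrak n_-$, so $g\in H(F)$. It follows that $r_0'=r_0$ and, by (4), that $\theta_+'=g\theta_+g^{-1}$. This last map sends $e_{\tau\alpha}$ to $(g_\alpha/g_{\tau\alpha})e_\alpha$ for $\alpha\in\Gamma_1$, and kills the other generators. Comparing with the definition of $\theta_+'$ gives $(\Gamma_1',\Gamma_2',\tau')=(\Gamma_1,\Gamma_2,\tau)$ and $g_{\tau\alpha}=g_\alpha$. In particular $r'=r$.

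Conversely, an element $z\in H(F)$ with $z_{\tau\alpha}=z_\alpha$ commutes with $\theta_\pm$, as one checks on generators. So it commutes with $R$. ∎

**Lemma 2.** *The tensor $r^*:=Sr^{21}$ is the BD matrix with datum $(d\Gamma_2,\ d\Gamma_1,\ d\tau^{-1}d,\ Sr_0^{21})$.*

*Proof.* First, this is a datum. The map $d\tau^{-1}d$ is an isometry without cycles, and it sends $d\tau\alpha$ to $d\alpha$ for $\alpha\in\Gamma_1$. We have $Sr_0^{21}+Sr_0=\Omega_0$. Since $d\beta\circ S=-\beta$ on $\mathfrak h$ for every root $\beta$,
$$(d\alpha\otimes1+1\otimes d\tau\alpha)(Sr_0^{21})=-S\big((1\otimes\alpha+\tau\alpha\otimes1)(r_0)\big)=0.$$

Evaluating on generators shows that the endomorphisms of $\mathfrak n_+$ and $\mathfrak n_-$ attached to this datum are $S\theta_-S$ and $S\theta_+S$. By (4), the operator of its BD matrix is $S(1-R)S$ on $\mathfrak n_\pm$. The same holds on $\mathfrak h$, because $r_0^{21}=\Omega_0-r_0$. Finally, $S(1-R)S$ is the operator of $S(\Omega-r)=r^*$. ∎

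For $\sigma\in\mathcal G$, the tensor $\sigma r$ is the BD matrix with datum $(\Gamma_1,\Gamma_2,\tau,\sigma r_0)$. By Lemma 2, condition (2) says that $r$ is defined over $L$ and $\bar r=r^*$. The three cases in the definition of $\mathfrak R_b$ therefore combine into one:
$$r\in\mathfrak R_b\iff(\sigma b,\sigma r)\in\{(b,r),\,(-b,r^*)\}\ \text{ for all }\sigma\in\mathcal G.\tag{5}$$

### 3.2. The normal form and existence

Put $\hat r=r-\frac12\Omega=\frac12(r-r^{21})$. Then
$$\widehat{r^*}=-S\hat r.\tag{6}$$
The map $\partial$ commutes with $G(F)$ and with $\mathcal G$. Its kernel is $F\Omega$, so it is injective on skew tensors. Consequently, *the structures of type $(b,r)$ on $\mathfrak g_K$ correspond bijectively to the $\mathcal G$-fixed points of the orbit $G(F)\cdot b\hat r$.*

The involution $S$ is semisimple, so it lies in some maximal torus $(\mathbb C^\times)^n$ of $G(\mathbb C)$. Its coordinates there are $\pm1$. Replacing each coordinate $-1$ by a variable $x$ gives a homomorphism
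$$\lambda:\mathbb G_m\to G,\quad\text{defined over }\mathbb C,\quad\text{with }\lambda(-1)=S.$$
Define
$$N(b,r)=b\,\lambda(b)\,\hat r.$$
This is a point of the orbit $G(F)\cdot b\hat r$, and
$$\sigma N(b,r)=N(\sigma b,\sigma r)\qquad(\sigma\in\mathcal G).\tag{7}$$

**Proposition 3.** *The following are equivalent.*

(i) *$N(b,r)$ and $N(b',r')$ are $G(F)$-conjugate.*

(ii) *$(b',r')$ equals $(b,r)$ or $(-b,r^*)$.*

(iii) *$N(b,r)=N(b',r')$.*

*Proof.* By (6),
$$N(-b,r^*)=-b\,\lambda(b)S\,(-S\hat r)=N(b,r).$$
So (ii) implies (iii), and (iii) clearly implies (i).

Assume (i). For a skew tensor $p$ and $c\in F$ we have the standard identity
$$\mathrm{CYB}(p+c\Omega)=\mathrm{CYB}(p)+c^2\,\mathrm{CYB}(\Omega).$$
Indeed, the coefficient of $c$ is $[\Omega_{12},p_{13}+p_{23}]+[p_{12}+p_{13},\Omega_{23}]+[p_{12}+p_{32},\Omega_{13}]$, and each term vanishes because $\Omega$ is invariant. The tensor $\mathrm{CYB}(\Omega)=[\Omega_{13},\Omega_{23}]$ is the structure tensor of the bracket, so it is nonzero and $G$-invariant.

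Since $\mathrm{CYB}(r)=0$, the function $\mathrm{CYB}$ has the constant value $-\frac14b^2\,\mathrm{CYB}(\Omega)$ on the orbit of $b\hat r$. Hence $b'=\pm b$. If $b'=b$, then $r$ and $r'$ are conjugate, so $r'=r$ by Lemma 1. If $b'=-b$, the same argument applied to $N(-b,r^*)=N(b,r)$ gives $r'=r^*$. ∎

**Proof of (a).** Suppose that the orbit of $N(b,r)$ contains a $\mathcal G$-fixed point. Then the orbit is $\mathcal G$-stable, so by (7) it contains $N(\sigma b,\sigma r)$ for every $\sigma$. Proposition 3 and (5) give $r\in\mathfrak R_b$.

Conversely, if $r\in\mathfrak R_b$, then (5), (7) and Proposition 3 show that $N(b,r)$ itself is $\mathcal G$-fixed. ∎

### 3.3. Uniqueness

Fix $r\in\mathfrak R_b$.

**Lemma 4.** *The action $*$ preserves $C_r$. Every continuous cocycle $u:\mathcal G\to C_r$ for this action has the form $u_\sigma=z\,(\sigma*z)^{-1}$ with $z\in C_r$.*

*Proof.* Let $I$ be the set of classes of the equivalence relation on $\Gamma$ generated by $\alpha\sim\tau\alpha$. By Lemma 1, $C_r=(F^\times)^I$. If $b\in K$, the action is the ordinary one and the lemma is Hilbert 90.

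Let $b\in jK$. Since $\tau=d\tau^{-1}d$, the involution $d$ permutes $I$. For $z\in H(F)$ we have $(SzS)_\alpha=z_{d\alpha}^{-1}$. So $S$ normalizes $C_r$, and $*$ preserves $C_r$. The subgroup $\mathcal G_L=\mathrm{Gal}(F/L)$ acts in the ordinary way, while
$$(\sigma*z)_s=\sigma(z_{ds})^{-1}\qquad(\sigma\notin\mathcal G_L,\ s\in I).$$

By Hilbert 90 over $L$, after dividing $u$ by a coboundary we may assume that $u=1$ on $\mathcal G_L$. Fix $\sigma\notin\mathcal G_L$ and put $a=u_\sigma$. For $\eta\in\mathcal G_L$, the cocycle identity gives
$$u_{\sigma\eta}=a,\qquad u_{\eta\sigma}=\eta(a),\qquad1=u_{\sigma^2}=a\,(\sigma*a).$$
Thus $u$ equals $a$ everywhere outside $\mathcal G_L$, the coordinates of $a$ lie in $L$, and $a_{ds}=\overline{a_s}$. It remains to find $z\in(L^\times)^I$ with $a=z\,(\sigma*z)^{-1}$, that is,
$$a_s=z_s\,\overline{z_{ds}}\qquad(s\in I).$$
For each pair $\{s,ds\}$ with $s\ne ds$, choose one member $s$ and take $z_s=a_s$, $z_{ds}=1$. If $s=ds$, then $a_s\in K^\times$, and we saw in §1 that $a_s$ is a norm $z_s\overline{z_s}$. ∎

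**Proof of (b) and (c).** By (5) and (6), $\sigma(b\hat r)=S_\sigma(b\hat r)$ for all $\sigma\in\mathcal G$. Hence, for $X\in G(F)$,
$$\sigma(bX\hat r)=bX\hat r\iff u_\sigma(X)\in C_r.\tag{8}$$
So $bX\hat r$ is $\mathcal G$-fixed exactly when $X$ is a BD cocycle. The element $\lambda(b)$ is one, because
$$\sigma(\lambda(b))=\lambda(\sigma b)=\lambda(b)S_\sigma .\tag{9}$$

Let $X$ be any BD cocycle, and write $u_\sigma=u_\sigma(X)$. The map $u$ is continuous, and (3) gives $u_{\sigma\eta}=u_\sigma\,(\sigma*u_\eta)$ for all $\sigma,\eta\in\mathcal G$. By Lemma 4, $u_\sigma=z\,(\sigma*z)^{-1}$ for some $z\in C_r$. This equation says that
$$\sigma(Xz)=XzS_\sigma\qquad(\sigma\in\mathcal G).$$
Comparing with (9), we see that $Q=Xz\,\lambda(b)^{-1}$ is $\mathcal G$-fixed, so $Q\in G(K)$. Therefore
$$X=Q\,\lambda(b)\,z^{-1}\qquad\text{and}\qquad bX\hat r=Q\,N(b,r).$$

The second equality shows that the structures of type $(b,r)$ form one $G(K)$-orbit. For fixed $b$, different $r$ give different orbits by Proposition 3. This proves (b).

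The first equality shows that the BD cohomology consists of the single class of $\lambda(b)$. By Lemma 4, $H^1(\mathcal G,C_r)$ also has one element. This proves (c). ∎

## 4. The other formulations in [KPS]

**Twisted cocycles.** For $b=j$, [KPS] imposes (3) only for a topological generator of $\mathcal G$ and for its square. This is equivalent to our definition, since by (8) the elements $\sigma$ with $u_\sigma(X)\in C_r$ form an open subgroup.

The element $J=\lambda(j)\in G(L)$ satisfies $\bar J=JS$, and every other solution of this equation lies in $G(K)J$. For $X=QJD$ we have $u_\sigma(X)=D^{-1}(\sigma*D)$, so the map in (c) is the bijection $w$ of [KPS, §5]. Their finiteness theorem, and their bound of the twisted cohomology by the non-twisted one, also follow from (c).

**Equivalence of $r$-matrices.** In [KPS, §6], the $r$-matrices $\rho=bXr$ that define structures on $\mathfrak g_K$ are classified up to $\rho\mapsto a\varphi(\rho)$. Here $a\in K^\times$, and $\varphi$ ranges over $G(K)$ or over $\mathrm{Aut}(\mathfrak g_K)$. Since $\rho+\rho^{21}=b\Omega$, there is a unique scalar that normalizes $b$ to $1$ or $j$. For fixed $b$, the tensor $\rho$ and the cobracket $\partial\rho$ determine each other. So by (a) and (b), the classes under $G(K)$ are parametrized by $\mathfrak R_1\sqcup\mathfrak R_j$.

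We have $\mathrm{Aut}(\mathfrak g_K)=G(K)\rtimes\mathrm{Out}(\mathfrak g)$, where a diagram automorphism $\pi$ acts by $e_{\pm\alpha}\mapsto e_{\pm\pi\alpha}$ for $\alpha\in\Gamma$. It carries structures of type $(b,r)$ to structures of type $(b,\pi r)$, and $\pi r$ is the BD matrix with datum $(\pi\Gamma_1,\pi\Gamma_2,\pi\tau\pi^{-1},\pi r_0)$. The classes under $\mathrm{Aut}(\mathfrak g_K)$ are therefore parametrized by
$$\mathrm{Out}(\mathfrak g)\backslash\mathfrak R_1\ \sqcup\ \mathrm{Out}(\mathfrak g)\backslash\mathfrak R_j .$$
If one classifies cobrackets up to scalars instead of $r$-matrices, Proposition 3 shows that the only further identification is $r\sim r^*$.

**Quantum groups.** Let $O=\mathbb C[[t]]$. In [KPS, §7], quantum groups are classified through the Lie bialgebra structures on $\mathfrak g_O$, by way of the Etingof–Kazhdan equivalence [EK]. These are the structures on $\mathfrak g_K$ that map $\mathfrak g_O$ into $\mathfrak g_O\otimes\mathfrak g_O$.

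Fix a type $(b,r)$ with $r\in\mathfrak R_b$. Put $J=1$ if $b\in K$, and $J=\lambda(j)$ if $b\in jK$. Since $\lambda(b)\in G(K)J$, every structure of this type is $\partial(bQJr)$ with $Q\in G(K)$. The stabilizer of $bJ\hat r$ in $G(K)$ is $G(K)\cap JC_rJ^{-1}$. So two such structures on $\mathfrak g_O$ are $G(O)$-conjugate exactly when their elements $Q$ have the same class in
$$G(O)\,\backslash\,G(K)\,/\,\big(G(K)\cap JC_rJ^{-1}\big).$$
For fixed $b$, structures with different $r$ are not conjugate. This gives both double coset theorems of [KPS, §7]. The low-rank enumeration of these double cosets, and the appendices of [KPS], are separate results that we do not treat.

## 5. Two remarks

**An explicit cocharacter.** The principal $\mathfrak{sl}_2$ of Dynkin and Kostant gives $\lambda$ by one formula in all types. Let $h$ be the sum of the positive coroots, so that $\alpha(h)=2$ for $\alpha\in\Gamma$. Write $h=\sum_{\alpha\in\Gamma}m_\alpha[e_\alpha,e_{-\alpha}]$, where $m_\alpha=m_{d\alpha}>0$, and put $e_\pm=\sum_{\alpha\in\Gamma}\sqrt{m_\alpha}\,e_{\pm\alpha}$. Then $(e_+,h,e_-)$ is an $\mathfrak{sl}_2$-triple with even weights on $\mathfrak g$, so it defines a homomorphism $\phi:\mathrm{PGL}_2\to G$. One may take
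$$\lambda(x)=\phi\begin{pmatrix}1+x&1-x\\1-x&1+x\end{pmatrix}.$$
This is multiplicative in $x$, and both $\lambda(-1)$ and $S$ send $h$ to $-h$ and $e_+$ to $e_-$. Thus $S^{-1}\lambda(-1)$ fixes $h$, so it preserves $\mathfrak n_\pm$ and lies in $H$. It also fixes $e_+$, so it equals $1$.

**Other fields.** Let $K$ be any field containing $\mathbb C$, and define $\mathfrak R_b$ by (5). The proof of (a) is unchanged. The proofs of (b) and (c) are unchanged, with $L=K(b)$, provided that $b\in K$, or that $d$ fixes no element of $I$, or that the norm $L^\times\to K^\times$ is surjective. So the argument needs neither a procyclic Galois group nor cohomological dimension one.
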